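# Geometry of random graphs grown by edge substitution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a finite connected graph $H$ with two marked vertices. Starting from a single edge, pick an edge uniformly at random, replace it by a copy of $H$, and repeat. Rémy's algorithm is the case where $H$ is a star with three leaves, two of them marked. We prove that for every $H$ whose marked vertices are not adjacent, the graph obtained after $n$ steps, with distances divided by $n^\kappa$, converges almost surely to a compact metric space of Hausdorff dimension $1/\kappa$. No tree-like structure is needed, and $\kappa$ is characterised by a $(\min,+)$ fixed-point equation. We also treat random graphs $H$, and the dynamics in which all edges are replaced at once. In particular, the series-parallel graph of Hambly and Jordan has an almost sure scaling limit throughout its supercritical phase.

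## 1 Introduction

Rémy's algorithm [19] dates from 1985 and samples uniform binary trees. At each step, a uniform edge is split in two and a leaf is hung from the new vertex. After $n$ steps distances have order $\sqrt n$, and the rescaled tree converges almost surely to a multiple of the Brownian tree [8]. Many variants have been studied since, see for instance [7, 11, 17].

Sénizergues [20, 21] found a common mechanism behind such results. When new material is attached at a single point, the graph is a family of blocks glued along an affine preferential attachment tree. In [20] this tree is represented as a weighted recursive tree and all its degrees are controlled at once. This is the input needed in [21] to obtain almost sure limits in the Gromov–Hausdorff–Prokhorov (GHP) topology, which is a stated motivation of [20].

That mechanism relies on the fact that no step creates a new route between two old vertices. Suppose instead that the chosen edge is replaced by two parallel paths of length two. The graph then stays 2-connected, so there is no tree of blocks. Routes compete at every scale, and distances follow a nonlinear recursion rather than a Pólya urn.

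In this paper we prove almost sure convergence for every deterministic replacement rule under which distances grow at all, and for a large class of random rules. The normalisation is an exact power of $n$, although we have no formula for the exponent in general.

The closest earlier work is that of Khristoforov, Kleptsyn and Triestino [14]. They take a deterministic hierarchical graph, multiply the edge lengths by i.i.d. factors at each generation, and construct a stationary random metric. When the factors have a continuous positive density on $(0,\infty)$, they prove uniqueness and convergence in law. Here the graph itself is random, all edges have length one, and the convergence is almost sure.

The best-known random rule gives the series-parallel graph of Hambly and Jordan [12], which has a phase transition at $p=1/2$. Its critical point is studied in [4], the growth rate of the mean distance for $p$ slightly above $1/2$ in [6], and its one-edge-at-a-time version in [15]. We are not aware of an earlier limit theorem for the normalised distance when $1/2<p<1$. Let us also mention [2], which obtains an almost sure limit with a non-explicit exponent for a $(\max,+)$ functional of Rémy's trees.

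Our approach is to build a self-similar candidate for the limit by averaging, and then to show that the best constant comparing the true distance with this candidate is attained. Improving an optimal comparison constant is also the strategy of Gwynne and Miller [10] for the Liouville quantum gravity metric. From first-passage percolation we borrow Kesten's union bound over paths [13], and the idea of van den Berg and Kesten [5] that a geodesic must contain many copies of a favourable pattern.

### 1.1 Two related models of growing graphs

**Definitions.** A *two-terminal graph* is a finite connected multigraph, loops allowed, with two distinct marked vertices called its first and second terminal. Its edges are numbered and oriented. To *substitute* it for an edge $e$, delete $e$ and glue the two terminals to the tail and the head of $e$. Orientations play no other role.

A *rule* is a random two-terminal graph $H$ that takes finitely many values. Let $G_0$ be a single edge. We consider two ways of passing from $G_n$ to $G_{n+1}$.

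- In the *sequential model*, an independent copy of $H$ is substituted for one uniformly chosen edge.
- In the *parallel model*, independent copies of $H$ are substituted for all the edges.

We write $d_n$ for the graph distance on $G_n$ and $\mu_n$ for the uniform probability measure on its vertices. See [1] for the GHP topology.

**Notation.** A *crossing* of a two-terminal graph $G$ is a self-avoiding path from the first terminal to the second. The set of crossings is $\Gamma(G)$. For non-negative edge lengths $x=(x_e)$, put
$$\Phi_G(x)=\min_{\gamma\in\Gamma(G)}\sum_{e\in\gamma}x_e,\qquad \ell(G)=\Phi_G(1,\dots,1).$$
The number of edges of a graph or a path is denoted by $|\cdot|$, and $b=\mathbb E|H|$.

**Assumptions on the rule.** Let $R(\rho)$ be the probability that the terminals of $H$ are connected when each edge is kept independently with probability $\rho$. The randomness of $H$ is included in this probability. We assume that
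$$\sigma:=\mathbb E[\text{number of edges of }H\text{ joining the two terminals}]<1,\tag{H1}$$
$$R'(\rho)>1\quad\text{for every }\rho\in(0,1)\text{ such that }R(\rho)=\rho.\tag{H2}$$
By (H1), $\mathbb P(\ell(H)\ge2)>0$, so $b>1$.

**A deterministic rule satisfies both assumptions as soon as its terminals are not adjacent** (Proposition 16). If they are adjacent, the distance between two given vertices never changes.

**Scaling limits.** The following two theorems are our main results.

**Theorem 1 (Sequential model).** *Assume (H1) and (H2). There exist a constant $\kappa\in(0,1]$ and a random compact measured metric space $(\mathcal G,d,\mu)$ such that*
$$(G_n,\ n^{-\kappa}d_n,\ \mu_n)\xrightarrow[n\to\infty]{}(\mathcal G,d,\mu)\qquad\text{almost surely in the GHP topology.}$$
*Almost surely, $\mathcal G$ has Hausdorff dimension $1/\kappa$.*

**Theorem 2 (Parallel model).** *Assume (H1) and (H2). There exists $\lambda>1$ such that $\lambda^{-n}\ell(G_n)$ converges, almost surely and in every $L^p$ with $p<\infty$, to an almost surely positive limit. Moreover $(G_n,\lambda^{-n}d_n,\mu_n)$ converges almost surely in the GHP topology to a compact space of Hausdorff dimension $\log b/\log\lambda$.*

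### 1.2 Characterisation of the exponent

Let $U$ be uniform on $(0,1)$, and consider the equation
$$W\overset{(d)}{=}U^{\alpha}\,\Phi_H(W_1,\dots,W_{|H|}),\tag{1}$$
where the $W_i$ are copies of $W$ and all variables on the right are independent.

**Theorem 3.** *Assume (H1) and (H2), and let $\kappa$ be as in Theorem 1. Then $\alpha=(b-1)\kappa$ is the only real number for which (1) has an almost surely positive solution with finite variance. This solution is unique in law up to a constant factor.*

We do not treat random rules that violate (H1) or (H2). Our results also do not contain those of [21], which allow deterministic sequences of graphs and weights on vertices in the tree-like setting.

### 1.3 Organisation of the paper

In Section 2 we show that the distance between the terminals has an exact exponential order in a suitable time scale. Section 3 proves its almost sure convergence, together with Theorem 3. Section 4 deduces Theorems 1 and 2, and Section 5 contains examples. One technical proof is placed in Appendix A.

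## 2 Growth of the distance between the terminals

In Sections 2 to 4 we assume (H1) and (H2) and treat both models together. We write $K$ for the largest possible value of $|H|$. The letters $c$ and $C$ denote positive constants that do not depend on time.

### 2.1 A common construction

In the sequential case, let $\tau$ be exponential with mean one and let the time set be $\mathbb T=[0,\infty)$. In the parallel case, let $\tau=1$ and $\mathbb T=\{0,1,\dots\}$, and read integrals over time as sums.

An *environment* $\omega$ is a family of independent variables $H_u,\tau_u,U_u$, indexed by the finite words $u$ of positive integers and distributed as $H$, $\tau$ and $U$ respectively. The $U_u$ are used only in Section 3.4.

The empty word is a *cell*, and if $u$ is a cell then so are $u1,\dots,u|H_u|$. The *generation* of a cell is its length as a word. Set $T_\emptyset=0$ and $T_{ui}=T_u+\tau_u$.

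Let $G(0)$ be a single edge named $\emptyset$. At time $T_u+\tau_u$, substitute $H_u$ for the edge $u$ and name its edges $u1,u2,\dots$. This defines graphs $(G(t))_{t\in\mathbb T}$, whose successive states have the law of $(G_n)$.

Let $\omega_u$ be the environment formed by $u$ and its descendants. For an edge $e$ of $G(t)$, let $\omega_{t,e}$ be $\omega_e$ with its first lifetime replaced by the remaining lifetime $T_e+\tau_e-t$. Given $G(t)$, the $\omega_{t,e}$ are i.i.d. copies of $\omega$. For a non-negative function $F$ of the environment, we write
$$F_e=F(\omega_{t,e}),\qquad \Phi_t(F)=\Phi_{G(t)}\big((F_e)_e\big).$$
This is again a function of $\omega$. The maps $\Phi_t$ are non-decreasing, positively homogeneous and concave, and $\Phi_{t+s}=\Phi_t\circ\Phi_s$.

The *geodesic* for given lengths is the first shortest crossing, in an ordering of $\Gamma(G(t))$ that depends only on $G(t)$.

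Let $D_t=\Phi_t(1)=\ell(G(t))$ and $m(t)=\mathbb E D_t$. The process $D_t$ is non-decreasing. It has finite moments of all orders, since it is bounded by the branching process $|G(t)|$. It equals $1$ before time $\tau_\emptyset$, and afterwards
$$D_t=\Phi_{H_\emptyset}\big((D_{t-\tau_\emptyset}(\omega_i))_i\big).\tag{2}$$
Summ $F$ along the geodesic for unit lengths and apply Minkowski's inequality given $G(t)$. This yields, for $p\ge1$,
$$\mathbb E[\Phi_t(F)\mid G(t)]\le D_t\,\mathbb EF,\qquad \|\Phi_t(F)\|_p\le\|D_t\|_p\|F\|_p.\tag{3}$$
In particular, $m(t+s)\le m(t)m(s)$.

### 2.2 Counting crossings

**Lemma 4.** *There exist $y\in(0,1)$ and $c>0$ such that $\mathbb E\sum_{\gamma\in\Gamma(G(t))}y^{|\gamma|}\le ye^{-ct}$ for all $t\in\mathbb T$.*

*Proof.* The polynomial $P(z)=\mathbb E\sum_{\gamma\in\Gamma(H)}z^{|\gamma|}$ equals $\sigma z+O(z^2)$. Fix $\sigma'\in(\sigma,1)$ and $y\in(0,1)$ such that $P(z)\le\sigma'z$ on $[0,y]$.

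Let $z_j(t)$ be the expectation in the statement, restricted to crossings whose edges have generation at most $j$. After time $\tau_\emptyset$, a crossing is a concatenation of crossings of the cells along a crossing of $H_\emptyset$. Hence $z_0(t)=y\mathbb P(\tau>t)$ and
$$z_{j+1}(t)=y\,\mathbb P(\tau>t)+\mathbb E[P(z_j(t-\tau));\ \tau\le t].$$
Take $c=1-\sigma'$ in the sequential case and $e^{-c}=\sigma'$ in the parallel case. Then $z_j(t)\le ye^{-ct}$ by induction on $j$, and we let $j\to\infty$. ∎

From now on, $\Xi$ denotes a non-negative variable with $\mathbb P(\Xi>r)\le e^{-4r}$ for all $r\geq0$, so that $\mathbb E\,\Xi\le1/4$. It may change from one occurrence to the next.

**Lemma 5.** *For every $\theta\in(0,1)$ there exists $\eta(\theta)\in(0,1)$ with the following property. Given $G(t)$, mark its edges independently, with a common probability at most $\eta(\theta)$. Then every crossing $\gamma$ has at most $\theta|\gamma|+\Xi$ marked edges, where $\Xi$ does not depend on $\gamma$.*

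*Proof.* Choose $k\ge4$ with $e^{-k\theta}\le y/2$, and set $\eta(\theta)=ye^{-k}/2$. For each edge, $\mathbb E\exp(k(\mathbf 1_{\rm marked}-\theta))\le y$. If $n(\gamma)$ counts the marked edges of $\gamma$, Lemma 4 gives
$$\mathbb E\sum_\gamma e^{k(n(\gamma)-\theta|\gamma|)}\le1.$$
Take $\Xi=\max_\gamma(n(\gamma)-\theta|\gamma|)_+$ and apply Markov's inequality. ∎

Let $\eta_0=\eta(1/2)$. Suppose that the edges carry i.i.d. non-negative lengths $A_e$ with $\mathbb P(A<a)\le\eta_0$, for some $a>0$. Marking the edges shorter than $a$, we get
$$|\gamma|\le\frac2a\sum_{e\in\gamma}A_e+2\Xi\qquad\text{for all }\gamma\in\Gamma(G(t)).\tag{4}$$
Apply this to the geodesic for these lengths. It has at least $D_t$ edges and $m(t)\ge1$, so
$$\mathbb E\,\Phi_t(A)\ge\tfrac a4\,m(t).\tag{5}$$

By Lemma 4, there is $s_0>0$ such that $\mathbb P(D_{s_0}<8)\le\eta_0$. Then (5) gives $m(t+s_0)\ge2m(t)$ for all $t$. Therefore
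$$m(t-s)\le Ce^{-cs}m(t)\qquad\text{for }0\le s\le t.\tag{6}$$

### 2.3 Moments and lower tail

**Lemma 6.** *For every integer $p\ge1$ there is $C_p$ such that $\mathbb ED_t^p\le C_p\,m(t)^p$ for all $t$.*

*Proof.* Call an edge of $H$ a *bridge* if it lies on every crossing, and let $\beta$ be the expected number of bridges. Clearly $\Phi_H(x)\ge\sum_{e\text{ bridge}}x_e$.

For an upper bound, let $x_{(2)}$ be the second largest coordinate of $x$, taken to be $0$ if there is only one. If the largest coordinate is $x_e$ and $e$ is a bridge, then $\Phi_H(x)\le x_e+Kx_{(2)}$. If $e$ is not a bridge, some crossing avoids it, and $\Phi_H(x)\le Kx_{(2)}$. So for $p\ge2$,
$$\Phi_H(x)^p\le\sum_{e\text{ bridge}}x_e^p+C\sum_{e\ne f}x_e^{p-1}x_f.$$

Write $m_p(t)=\mathbb ED_t^p$. In the sequential case, (2) gives $m_p'=\mathbb E\,\Phi_H((D_t(\omega_i))_i)^p-m_p$, with $H$ independent of the $\omega_i$. Hence
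$$m'\ge(\beta-1)m,\qquad m_p'\le(\beta-1)m_p+Cm_{p-1}m,$$
and so $(m_p/m)'\le Cm_{p-1}$.

In the parallel case, $m(t+1)\ge\max(1,\beta)m(t)$ and $m_p(t+1)\le\beta m_p(t)+Cm_{p-1}(t)m(t)$. This gives the same bound for the increments of $m_p/m$.

In both cases $m_p(t)/m(t)\le1+C\int_0^tm_{p-1}(s)\,ds$. The lemma follows by induction on $p$, using (6). ∎

The next lemma is the only place where (H2) is used.

**Lemma 7.** *We have $\sup_t\mathbb P(D_t<a\,m(t))\to0$ as $a\downarrow0$.*

*Proof.* Suppose not. Then there are $a_n\downarrow0$ and $t_n$ such that $\mathbb P(D_{t_n}<a_nm(t_n))$ stays bounded away from $0$. Since $D_t\geq1$, we have $t_n\to\infty$.

After passing to a subsequence, $D_{t_n-s}/m(t_n)$ converges in law to some $Y_s$, for every $s\in\mathbb T$. In continuous time, this follows from a diagonal extraction over rational $s$ and the bound
$$\mathbb E|D_{t+h}-D_t|\le(m(h)-1)m(t),$$
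where $m(h)\to1$ as $h\to0$.

By Lemma 6, $\mathbb EY_0=1$. Hence $\rho:=\mathbb P(Y_0=0)$ lies in $(0,1)$. By (6), $\mathbb EY_s\to0$ as $s\to\infty$.

The variable $Y_s$ is stochastically smaller than $Y_0$, so $\mathbb P(Y_s=0)\ge\rho$. Conversely, (3) and Markov's inequality give
$$\mathbb P\big(D_{t-s}\le\varepsilon m(t)\big)\le\mathbb P\big(D_t\le\sqrt\varepsilon\, m(t)\big)+m(s)\sqrt\varepsilon.$$
Thus $\mathbb P(Y_s=0)=\rho$ for all $s$. For $x>0$, set $f_s(x)=\mathbb P(0<Y_s\le x)$. We have shown that
$$f_s(x)\ge f_0(x),\qquad f_s(x)\to1-\rho\quad\text{as }s\to\infty.$$

Passing to the limit in the semigroup property and in (2) gives two descriptions of the law of $Y_0$:

- (a) it is the law of $\Phi_{G(s)}$ applied to i.i.d. copies of $Y_s$;
- (b) it is the law of $\Phi_H$ applied to variables that, given $\tau$, are i.i.d. copies of $Y_\tau$.

We first deduce from (a) that $f_0(x)>0$ for every $x>0$. Choose $s$ with $f_s(x)>0$, and fix a crossing of $G(s)$. With positive probability, one of its edges has length in $(0,x]$, its other edges have length $0$, and all remaining edges have positive length. The distance between the terminals then lies in $(0,x]$.

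Next, (b) gives $\rho=R(\rho)$, so $R'(\rho)>1$ by (H2). Declare the edges of $H$ independently *null* with probability $\rho$, *short* with probability $f$, and *long* otherwise. Let $\psi(f)$ be the probability that some short edge is pivotal for the existence of a crossing made of null edges. The function $\psi$ is non-decreasing. Russo's formula and Bonferroni's inequality give
$$\psi(f)\ge R'(\rho)f-Cf^2.$$

Now let null mean length $0$ and short mean length in $(0,x]$. A short pivotal edge forces $\Phi_H\in(0,x]$. So by (b),
$$f_0(x)\ge\mathbb E\,\psi(f_\tau(x))\ge\psi(f_0(x)).$$
As $x\downarrow0$, the number $f_0(x)$ tends to $0$ through positive values. This contradicts $R'(\rho)>1$. ∎

**Proposition 8.** *There exists $\alpha>0$ such that $e^{\alpha t}\le m(t)\le Ce^{\alpha t}$ for all $t$. The variables*
$$X_t:=e^{-\alpha t}D_t$$
*are bounded in every $L^p$, and $\sup_t\mathbb P(X_t<a)\to0$ as $a\downarrow0$.*

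*Proof.* By Lemma 7, there is $a>0$ with $\mathbb P(D_s<a\,m(s))\le\eta_0$ for all $s$. Then (3) and (5) give
$$\tfrac a4\,m(s)m(t)\le m(s+t)\le m(s)m(t).$$
Fekete's lemma shows that $\alpha=\lim t^{-1}\log m(t)$ exists and that $e^{\alpha t}\le m(t)\le\frac4ae^{\alpha t}$. By (6), $\alpha>0$. The other claims follow from Lemmas 6 and 7. ∎

## 3 Convergence of the distance between the terminals

The goal of this section is the following result.

**Proposition 9.** *As $t\to\infty$, $X_t$ converges almost surely to a positive random variable $W$. Moreover, $Q:=\sup_tX_t$ has finite moments of all orders.*

We work with the normalised semigroup $S_t=e^{-\alpha t}\Phi_t$, for which $X_t=S_t1$. The symbol $\mathfrak o_t$ stands for any family of non-negative random variables with
$$\mathbb E\,\mathfrak o_t=O(e^{-\alpha t/2}).$$
The implied constant may depend on every parameter except $t$. By the Borel–Cantelli lemma, $\mathfrak o_t\to0$ almost surely along any arithmetic progression.

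Let $F\in L^2$ be almost surely positive, and choose $a>0$ with $\mathbb P(F<a)\le\eta_0$. Then
$$S_tF\le\mathbb E[F]\,X_t+\mathfrak o_t,\qquad X_t\le\tfrac2a\,S_tF+\mathfrak o_t.\tag{7}$$
For the first bound, sum $F$ along the geodesic for unit lengths. Given $G(t)$, this sum has mean $D_t\mathbb EF$ and variance $D_t\operatorname{Var}F$. The second bound follows from (4).

### 3.1 A self-similar candidate for the limit

**Lemma 10.** *There is an almost surely positive function $W$ of the environment, with finite moments of all orders, such that $S_tW=W$ almost surely for every $t\in\mathbb T$.*

*Proof.* Let $V_n=\frac1n\int_0^nX_s\,ds$. By concavity of $S_t$,
$$S_tV_n\ge\frac1n\int_0^nX_{t+s}\,ds,$$
and the right-hand side differs from $V_n$ by at most $Ct/n$ in $L^1$.

Let $V$ be a weak $L^2$ limit of a subsequence of $(V_n)$. By Mazur's lemma, $V$ is a strong limit of convex combinations of the $V_n$ with indices tending to infinity. It therefore lies in every $L^p$. The map $S_t$ is continuous on $L^1$, since $|\Phi_t(F)-\Phi_t(F')|\le\sum_e|F_e-F'_e|$. Using concavity once more, we obtain
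$$S_tV\ge V\quad\text{almost surely, for every }t.$$

Let $B$ be an event of positive probability. By Proposition 8, there is $a>0$ such that $\mathbb P(X_s<a)\le\mathbb P(B)/2$ for all $s$. Hence $\mathbb E[V\mathbf 1_B]\ge a\mathbb P(B)/2>0$. This shows that $V>0$ almost surely.

Finally, $S_{n+1}V=S_nS_1V\ge S_nV$, and $(S_nV)$ is bounded in every $L^p$ by (3). Let $W\geq V$ be its increasing limit. Since $S_nV\le S_{n+t}V\le W$ almost surely, continuity gives $S_tW=W$. ∎

### 3.2 Two properties of geodesics

The first property says that a small change in the law of the lengths has a small effect on the distance, uniformly in time. It is proved in Appendix A.

**Lemma 11.** *For all $a,M,\varepsilon>0$ there is $\delta>0$ with the following property. Let $A$ and $B$ be non-negative functions of the environment such that*
$$\mathbb P(A<a)\le\tfrac{\eta_0}2,\quad\mathbb P(B<a)\le\tfrac{\eta_0}2,\quad\mathbb EB^2\le M,\quad\mathbb P(B>A+\delta)\le\delta.$$
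*Then $S_tB\le(1+\varepsilon)S_tA+\mathfrak o_t$.*

The second property says that the geodesic for the lengths $W_e$, which we denote by $\gamma_t$, cannot avoid any given family of short edges.

**Lemma 12.** *Let $a>0$ satisfy $\mathbb P(W<a)\le\eta_0$, and let $\mathcal B\subset\{W<a\}$ be a measurable set of environments. Let $J_t$ be the number of edges $e\in\gamma_t$ with $\omega_{t,e}\in\mathcal B$. Then*
$$e^{-\alpha t}J_t\ge\tfrac12\,\mathbb P(\mathcal B)\,X_t-\mathfrak o_t.$$

*Proof.* Condition on $G(t)$ and fix a crossing $\gamma=(e_1,\dots,e_N)$. Decreasing the length of an edge of $\gamma$ shortens $\gamma$ at least as much as any other crossing. So, in view of our rule for breaking ties, $\mathbf 1_{\{\gamma_t=\gamma\}}$ is a non-increasing function of each $W_{e_i}$.

Condition further on $\{\gamma_t=\gamma\}$ and on the environments of $e_1,\dots,e_{i-1}$, and call the resulting law $\mathbb P_i$. Under $\mathbb P_i$, the environment of $e_i$ has density $g(W)$ with respect to $\mathbb P$, for some non-increasing function $g$. Therefore
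$$\mathbb P_i(\omega_{t,e_i}\in\mathcal B)\ge g(a)\,\mathbb P(\mathcal B)\ge\mathbb P(\mathcal B)\,\mathbb P_i(W_{e_i}\ge a).$$
The variables $\mathbf 1_{\{\omega_{t,e_i}\in\mathcal B\}}-\mathbb P(\mathcal B)\mathbf 1_{\{W_{e_i}\ge a\}}$ thus have non-negative conditional means, and they are bounded by $1$ in absolute value. Their sum is at least the final value of a centred martingale whose second moment is at most $N$.

By (4), $\mathbb E|\gamma_t|=O(e^{\alpha t})$. Hence
$$e^{-\alpha t}J_t\ge\mathbb P(\mathcal B)\,e^{-\alpha t}\,\#\{e\in\gamma_t:W_e\ge a\}-\mathfrak o_t.$$
By Lemma 5, the last cardinality is at least $|\gamma_t|/2-\Xi\ge D_t/2-\Xi$. ∎

### 3.3 Proof of Proposition 9

We shall need to produce short edges by slowing down the growth. This is possible under the following condition:

$(*)$ For every $\varepsilon>0$ there are $u\in\mathbb T$ and a graph $\mathsf G$ with $\mathbb P(G(u)=\mathsf G)>0$ and $\ell(\mathsf G)<\varepsilon e^{\alpha u}$.

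In the sequential case $(*)$ always holds: take a single edge and a large $u$. In the parallel case, let $\ell_0$ be the smallest possible value of $\ell(H)$. Then $D_{t+1}\ge\ell_0D_t$, so $e^\alpha\ge\ell_0$. Since $D_u=\ell_0^u$ with positive probability, $(*)$ holds unless $e^\alpha=\ell_0$.

**Proposition 13.** *Assume $(*)$. For every almost surely positive $F\in L^2$, there is a constant $c_F\in(0,\infty)$ such that $S_tF\to c_FW$ in probability.*

*Proof.* Applying (7) to both $F$ and $W$ gives, for some $C$ depending on $F$,
$$X_t\ge\frac W{\mathbb EW}-\mathfrak o_t,\qquad C^{-1}W-\mathfrak o_t\le S_tF\le CW+\mathfrak o_t.\tag{8}$$
So the number
$$c_F=\inf\{c\geq0:\ (S_tF-cW)_+\to0\text{ in probability}\}$$
lies in $(0,\infty)$, and the infimum is attained. Dividing $F$ by $c_F$, we may assume that $c_F=1$.

By (8), we can fix $a>0$ such that $\mathbb P(W<a)\le\eta_0/4$ and $\mathbb P(S_sF<a)\le\eta_0/4$ for all large $s$. By (3), the second moments of $S_sF$ are bounded. For large $s$, Lemma 11 can thus be used with any two of $W$, $S_sF$ and $S_sF\wedge W$, with fixed values of $a$ and $M$.

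*Step 1: the ratio $S_sF/W$ approaches $1$ along a subsequence.* Suppose, for a contradiction, that for some $\delta_0>0$,
$$\mathbb P\big(S_sF\le(1-\delta_0)W\big)\ge\delta_0\qquad\text{for all large }s.\tag{9}$$
Choose $L$ with $\mathbb P(W\notin[1/L,L])\le\delta_0/2$. For large $s$, the set
$$\mathcal A_s=\{S_sF\le(1-\delta_0)W,\ \ 1/L\le W\le L\}$$
has probability at least $\delta_0/2$.

By $(*)$, choose $u$ and $\mathsf G$ with $Le^{-\alpha u}\ell(\mathsf G)<a$. Let $\mathcal B_s$ be the set of environments such that $G(u)=\mathsf G$ and $\omega_{u,e}\in\mathcal A_{s-u}$ for every edge $e$ of $\mathsf G$. For large $s$,
$$\mathbb P(\mathcal B_s)\ge c_1:=\mathbb P(G(u)=\mathsf G)\,(\delta_0/2)^{|\mathsf G|}>0.$$
We have $W=S_uW$ and $S_sF=S_u(S_{s-u}F)$. So, almost surely on $\mathcal B_s$,
$$e^{-\alpha u}/L\le W<a,\qquad W-S_sF\ge\delta_0W\ge c_2:=\delta_0e^{-\alpha u}/L.$$
The constants $c_1$ and $c_2$ do not depend on $s$.

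Now evaluate the lengths $(S_sF\wedge W)_e$ along $\gamma_t$. The lengths $W_e$ sum to $e^{\alpha t}W$ along this path, and each edge whose environment is in $\mathcal B_s$ saves at least $c_2$. Lemma 12 and (8) give
$$S_t(S_sF\wedge W)\le W-\tfrac12c_1c_2X_t+\mathfrak o_t\le(1-c_3)W+\mathfrak o_t,$$
where $c_3=\min(1/2,\,c_1c_2/(2\mathbb EW))$.

Choose $\varepsilon>0$ with $(1+\varepsilon)(1-c_3)<1$. Since $(S_sF-W)_+\to0$ in probability, we can fix $s$ so large that Lemma 11 applies to $B=S_sF$ and $A=S_sF\wedge W$. Then
$$S_{t+s}F\le(1+\varepsilon)(1-c_3)W+\mathfrak o_t.$$
This contradicts $c_F=1$. Hence (9) fails for every $\delta_0$, and there are $s_n\to\infty$ such that $(W-S_{s_n}F)_+\to0$ in probability.

*Step 2: from a subsequence to all times.* Fix $\varepsilon>0$. For large $n$, Lemma 11 applies to $B=W$ and $A=S_{s_n}F$. It gives
$$W=S_tW\le(1+\varepsilon)S_{t+s_n}F+\mathfrak o_t.$$
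Since $\varepsilon$ is arbitrary, $(W-S_tF)_+\to0$ in probability. Together with $c_F=1$, this proves the proposition. ∎

*Proof of Proposition 9.* If $(*)$ fails, then $X_t$ is non-decreasing, at least $1$, and bounded in every $L^p$. It converges almost surely, and its limit is invariant under $S_t$ by continuity. We take this limit as $W$.

If $(*)$ holds, apply Proposition 13 to $F=1$, and multiply $W$ by a constant so that $X_t\to W$ in probability. Fix $\varepsilon>0$. For $s$ large, Lemma 11 applies to $X_s$ and $W$ in both orders:
$$X_{t+s}\le(1+\varepsilon)W+\mathfrak o_t,\qquad W\le(1+\varepsilon)X_{t+s}+\mathfrak o_t.$$
The errors vanish almost surely along $t\in h\mathbb N$, for any positive $h\in\mathbb T$. In continuous time, monotonicity of $D_t$ extends these bounds to all $t$ at the cost of a factor $e^{\alpha h}$. Letting $h$ and $\varepsilon$ tend to $0$ gives $X_t\to W$ almost surely.

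In both cases, (4) gives $X_n\le CW+2e^{-\alpha n}\Xi_n$ for integers $n$, where each $\Xi_n$ has the tail of $\Xi$. Hence
$$Q\le e^\alpha\Big(CW+2\sum_{n\geq0}e^{-\alpha n}\Xi_n\Big),$$
which has finite moments of all orders. ∎

### 3.4 Proof of Theorem 3

We work in the sequential case. The identity $\alpha=(b-1)\kappa$ for the exponent of Proposition 8 is obtained in Section 4. Letting $t\to\infty$ in (2) gives
$$W=e^{-\alpha\tau_\emptyset}\Phi_{H_\emptyset}\big((W(\omega_i))_i\big).$$
Since $e^{-\tau}$ is uniform, $W$ solves (1).

Conversely, let $Y>0$ have finite variance and solve (1) with some exponent $\alpha'$. Choose a function $F$ of $U_\emptyset$ that has the law of $Y$. Write $\Psi(\nu)$ for the law of $\Phi_H$ applied to i.i.d. lengths of law $\nu$. The laws $\nu_t$ of $\Phi_t(F)$ satisfy
$$\nu_t=e^{-t}\nu_0+\int_0^te^{-(t-s)}\Psi(\nu_s)\,ds.$$
The laws of $e^{\alpha't}Y$ satisfy the same equation, by (1) and the lack of memory of $\tau$. The map $\Psi$ is $K$-Lipschitz in total variation, so Grönwall's lemma shows that the two families coincide.

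Thus $e^{(\alpha-\alpha')t}S_tF$ has the law of $Y$ for every $t$. By Proposition 13, this forces $\alpha'=\alpha$, and $Y$ has the law of $c_FW$. ∎

## 4 Convergence of the metric spaces

Define $\chi>0$ by $b\,\mathbb Ee^{-\chi\tau}=1$. Thus $\chi=b-1$ in the sequential case and $\chi=\log b$ in the parallel case.

The process $|G(t)|$ is a supercritical branching process whose offspring number is bounded and never zero. By the classical martingale limit theorem [3], $e^{-\chi t}|G(t)|$ converges almost surely to some $Z>0$ with $\mathbb EZ=1$. We write $W_u,Q_u,Z_u$ for the values of $W,Q,Z$ in the environment $\omega_u$.

Let $n(t)$ be the number of substitutions made up to time $t$. The graphs used in the successive substitutions are i.i.d., so almost surely
$$\frac{|G(t)|}{n(t)}\to b-1,\qquad\frac{\#\{\text{vertices of }G(t)\}}{n(t)}\to\mathbb E\,\#\{\text{non-terminal vertices of }H\}>0.\tag{10}$$
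The same holds inside every cell. Hence the proportion of the vertices of $G(t)$ that were created by $u$ or its descendants converges to $e^{-\chi T_u}Z_u/Z$.

These limits are additive over the children of $u$. They define a probability measure $\nu$ on the infinite lines of descent $\xi=(\xi_0,\xi_1,\dots)$, where $\xi_j$ is a cell of generation $j$.

### 4.1 The limiting space

**Proposition 14.** *Equip $G(t)$ with $e^{-\alpha t}$ times its graph distance and with the uniform measure on its vertices. It converges almost surely in the GHP topology to a compact space $(\mathcal G,d,\mu)$.*

*Proof.* Let $\mathcal V_j$ be the finite set of endpoints of the cells of generation $j$. These sets increase with $j$, and their union $\mathcal V$ contains every vertex ever created.

For large $t$, the distance in $G(t)$ between two points of $\mathcal V_j$ is their distance in the graph formed by the cells $u$ of generation $j$, with lengths $D_{t-T_u}(\omega_u)$. By Proposition 9, the rescaled distance converges to the one given by the positive lengths $e^{-\alpha T_u}W_u$. This defines a metric $d$ on $\mathcal V$. Let $\mathcal G$ be its completion.

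To make the convergence uniform, put
$$M_i=\max_{v\text{ of generation }i}e^{-\alpha T_v}Q_v,\qquad\Delta_j=K\sum_{i>j}M_i.$$
A vertex created by a cell $v$ is joined to the tail of $v$ by at most $K$ children of $v$. Iterating along the ancestors of $v$, we see that at all times, every vertex inside a cell $u$ of generation $j$ is within rescaled distance $\Delta_j$ of the tail of $u$.

For $p>\chi/\alpha$ we have $b\,\mathbb Ee^{-p\alpha\tau}<1$. Bounding the maximum by a sum,
$$\mathbb EM_i^p\le\big(b\,\mathbb Ee^{-p\alpha\tau}\big)^i\,\mathbb EQ^p.\tag{11}$$
Note that $\chi\geq\alpha$, since $D_t\le|G(t)|$. So $p>1$, and (11) shows that $\Delta_0\in L^p$ and that $\Delta_j\to0$ almost surely.

Consequently $\mathcal G$ is compact. Along every line of descent $\xi$, the tails of the cells $\xi_j$ converge to a point $x(\xi)\in\mathcal G$. Let $\mu$ be the image of $\nu$ under this map.

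Fix $j$, and move the mass carried by each cell of generation $j$ to its tail. This puts the rescaled $G(t)$, and likewise $\mathcal G$, within GHP distance $2\Delta_j$ of a space carried by $\mathcal V_j$. On $\mathcal V_j$, both the distances and the masses converge as $t\to\infty$. Letting $t\to\infty$ and then $j\to\infty$ completes the proof. ∎

### 4.2 Hausdorff dimension

**Proposition 15.** *Almost surely, $\mathcal G$ has Hausdorff dimension $\chi/\alpha$.*

*Proof.* The closures of the cells of generation $j$ cover $\mathcal G$, and the closure of $u$ has diameter at most $2e^{-\alpha T_u}\Delta_0(\omega_u)$. For $p>\chi/\alpha$, the expected sum of the $p$-th powers of these diameters is at most $C(b\,\mathbb Ee^{-p\alpha\tau})^j$, which tends to $0$. This gives the upper bound.

For the lower bound we use the spinal change of measure [16]. Let
$$\mathbb P^*(d\omega,d\xi)=Z\,\mathbb P(d\omega)\,\nu(d\xi).$$
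For each $j$, record $H_{\xi_j}$, $\tau_{\xi_j}$, the index of the child $\xi_{j+1}$, and the environments of its siblings. Because $Z=e^{-\chi\tau_\emptyset}\sum_iZ_i$, these records are i.i.d. under $\mathbb P^*$. So the pair formed by $\omega_{\xi_j}$ and the line of descent after $\xi_j$ is a stationary ergodic sequence in $j$. Also, $T_{\xi_j}/j$ converges to a positive finite constant.

In the limiting space built from $\omega_{\xi_j}$, let $r_j$ be the distance from the point coded by the line of descent to the nearer terminal. A path can leave a cell only through a terminal. Hence $d(x(\xi),x(\xi'))\ge e^{-\alpha T_{\xi_j}}r_j$ for every line $\xi'$ that does not pass through $\xi_j$.

We claim that $\mathbb P^*(r_0>0)>0$. Take a possible value $H_0$ of $H$ with non-adjacent terminals, and a non-loop edge of $H_0$ incident to a non-terminal vertex $w$. Substituting $H_0$ for this edge creates an edge between $w$ and a new vertex. So with positive probability, some cell of generation two has no original terminal among its endpoints. Such a cell has positive mass and lies at positive distance from both terminals. This proves the claim.

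Choose $\varepsilon>0$ with $\mathbb P^*(r_0>\varepsilon,\ Z\le1/\varepsilon)>0$. By the ergodic theorem, the indices $j$ with $r_j>\varepsilon$ and $Z_{\xi_j}\le1/\varepsilon$ have a positive asymptotic density. In particular, the ratio of two consecutive such indices tends to $1$. For each of them,
$$\mu\Big(B\big(x(\xi),\varepsilon e^{-\alpha T_{\xi_j}}\big)\Big)\le\frac{e^{-\chi T_{\xi_j}}}{\varepsilon Z}.$$
Since $Z>0$ almost surely, it follows that almost surely, for $\mu$-almost every $x$,
$$\liminf_{r\to0}\frac{\log\mu(B(x,r))}{\log r}\ge\frac\chi\alpha.$$
The mass distribution principle [9] gives the lower bound. ∎

*Proof of Theorems 1 and 2.* Theorem 2 follows from Propositions 9, 14 and 15, with $\lambda=e^\alpha$.

In the sequential case, $G(t)=G_{n(t)}$, and (10) gives $n(t)\sim Ze^{\chi t}/(b-1)$. Set $\kappa=\alpha/\chi=\alpha/(b-1)\in(0,1]$. Then
$$n(t)^{-\kappa}\sim\Big(\frac{b-1}Z\Big)^\kappa e^{-\alpha t}.$$
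Theorem 1 follows from Propositions 14 and 15, after multiplying $d$ by $((b-1)/Z)^\kappa$. ∎

## 5 Examples and applications

### 5.1 Deterministic rules

The following fact goes back to Moore and Shannon [18]. We include a short proof.

**Proposition 16.** *A deterministic rule with non-adjacent terminals satisfies (H1) and (H2).*

*Proof.* Here $\sigma=0$. Let $f$ be the indicator that the terminals are connected by retained edges. The Efron–Stein inequality and Russo's formula give
$$R(\rho)(1-R(\rho))=\operatorname{Var}f\le\rho(1-\rho)R'(\rho),$$
with equality only if $f$ is an affine function of the states of the edges. A non-constant affine function with values in $\{0,1\}$ depends on a single edge, and that edge would have to join the terminals. So the inequality is strict, and $R(\rho)=\rho$ implies $R'(\rho)>1$. ∎

### 5.2 The effect of competing routes

**Proposition 17.** *In the setting of Theorem 1,*
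$$\kappa\le\frac{\mathbb E\,\ell(H)-1}{b-1},$$
*with equality if and only if $H$ almost surely has a single crossing.*

*Proof.* Evaluating $\Phi_H$ along a crossing with $\ell(H)$ edges gives
$$m'(t)=\mathbb E\,\Phi_H\big((D_t(\omega_i))_i\big)-m(t)\le(\mathbb E\,\ell(H)-1)\,m(t).$$
If the crossing is almost surely unique, this is an equality, and $\alpha=\mathbb E\,\ell(H)-1$.

Otherwise, with positive probability a second crossing avoids some edge of the first. For $t>0$, the variable $D_t$ is unbounded and equals $1$ with positive probability. So the second crossing is strictly shorter with positive probability, and the inequality is strict. Then
$$e^{\alpha t}\le m(t)<e^{(\mathbb E\ell(H)-1)t}.$$
∎

For Rémy's algorithm, $\ell(H)=2$ and $b=3$, and we recover $\kappa=1/2$. For a path of length two with a random graph of $c$ edges on average hung from its midpoint, we get $\kappa=1/(c+1)$, in agreement with [20, 21]. For two parallel paths of length two, we obtain an almost sure limit whose dimension is finite and strictly larger than $3$.

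### 5.3 Series-parallel graphs

Let $H$ consist of two edges in series with probability $p$, and of two edges in parallel otherwise. Then
$$\sigma=2(1-p),\qquad R(\rho)-\rho=(1-2p)\rho(1-\rho).$$
So (H1) and (H2) hold exactly when $p>1/2$. The parallel model is the graph of Hambly and Jordan, for which this is the whole range of exponential growth of the distance [6, 12].

**Corollary 18.** *For every $p\in(1/2,1]$ there is $\lambda(p)>1$ such that the distance between the terminals of the $n$-th Hambly–Jordan graph, divided by $\lambda(p)^n$, converges almost surely and in every $L^q$ with $q<\infty$ to a positive limit. With the same scaling, the whole graph converges almost surely in the GHP topology to a compact space of Hausdorff dimension $\log2/\log\lambda(p)$.*

## A Technical proofs and results

*Proof of Lemma 11.* Choose $\varepsilon'>0$ with $(1+\varepsilon')^2\le1+\varepsilon$. Choose $L$ such that $M/L^2\le1/2$ and $2M/(aL)\le\varepsilon'$. Finally, choose $\theta\in(0,1)$ and $\delta\in(0,\eta(\theta)]$ such that $2(\delta+L\theta)/a\le\varepsilon'$.

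We first remove the large values of $B$. Let $Y=B\mathbf 1_{\{B>L\}}$. Let $B'=B$ on $\{B\le L\}$. On $\{B>L\}$, let $B'$ be an independent sample of the law of $B$ conditioned on $B\le L$. The variable $B'$ has this conditioned law whatever the value of $Y$, so $B'$ and $Y$ are independent. Moreover,
$$B'\le B\wedge L,\qquad B\le B'+Y,\qquad\mathbb EY\le M/L,\qquad\mathbb P(B'<a)\le\eta_0.$$

Perform this construction independently on the edges of $G(t)$, and let $\gamma'$ be the geodesic for the lengths $B'_e$. By (4),
$$|\gamma'|\le\tfrac2a\Phi_t(B')+2\Xi,$$
and so $\mathbb E|\gamma'|=O(e^{\alpha t})$ by (3). Given $G(t)$ and the $B'_e$, the sum $\sum_{e\in\gamma'}Y_e$ has mean $|\gamma'|\,\mathbb EY$ and variance at most $M|\gamma'|$. Since $\Phi_t(B)\le\Phi_t(B')+\sum_{e\in\gamma'}Y_e$, we obtain
$$S_tB\le(1+\varepsilon')S_tB'+\mathfrak o_t.$$

We now compare $B'$ with $A$. Mark an edge if $B'_e>A_e+\delta$. Because $B'\le B$, this has probability at most $\delta\le\eta(\theta)$. Let $\gamma$ be the geodesic for the lengths $A_e$. By Lemma 5, and then (4),
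$$\Phi_t(B')\le\Phi_t(A)+(\delta+L\theta)|\gamma|+L\Xi\le(1+\varepsilon')\Phi_t(A)+2(\delta+L\theta)\Xi'+L\Xi,$$
where $\Xi'$ has the tail of $\Xi$. Thus $S_tB'\le(1+\varepsilon')S_tA+\mathfrak o_t$. Combining the two comparisons proves the lemma. ∎

## References

1. R. Abraham, J.-F. Delmas and P. Hoscheit. A note on the Gromov–Hausdorff–Prokhorov distance between (locally) compact metric measure spaces. *Electron. J. Probab.* 18 (2013).
2. A. Adhikari, J. Borga, T. Budzinski, W. Da Silva and D. Sénizergues. The longest increasing subsequence of Brownian separable permutons. Preprint (2025).
3. K. B. Athreya and P. E. Ney. *Branching Processes.* Springer (1972).
4. A. Auffinger and D. Cable. Pemantle's min-plus binary tree. Preprint (2017).
5. J. van den Berg and H. Kesten. Inequalities for the time constant in first-passage percolation. *Ann. Appl. Probab.* 3 (1993).
6. X. Chen, B. Derrida, T. Duquesne and Z. Shi. The distance on the slightly supercritical random series-parallel graph. *Adv. in Appl. Probab.*
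7. B. Chen, D. Ford and M. Winkel. A new family of Markov branching trees: the alpha-gamma model. *Electron. J. Probab.* 14 (2009).
8. N. Curien and B. Haas. The stable trees are nested. *Probab. Theory Related Fields* 157 (2013).
9. K. Falconer. *Techniques in Fractal Geometry.* Wiley (1997).
10. E. Gwynne and J. Miller. Existence and uniqueness of the Liouville quantum gravity metric for $\gamma\in(0,2)$. *Invent. Math.* 223 (2021).
11. B. Haas and R. Stephenson. Scaling limits of $k$-ary growing trees. *Ann. Inst. Henri Poincaré Probab. Stat.* 51 (2015).
12. B. M. Hambly and J. Jordan. A random hierarchical lattice: the series-parallel graph and its properties. *Adv. in Appl. Probab.* 36 (2004).
13. H. Kesten. Aspects of first passage percolation. *Lecture Notes in Math.* 1180, Springer (1986).
14. M. Khristoforov, V. Kleptsyn and M. Triestino. Stationary random metrics on hierarchical graphs via $(\min,+)$-type recursive distributional equations. *Comm. Math. Phys.* 345 (2016).
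15. M. Kuba and A. Panholzer. Combinatorial analysis of growth models for series-parallel networks. *Combin. Probab. Comput.* 28 (2019).
16. R. Lyons. A simple path to Biggins' martingale convergence for branching random walk. In *Classical and Modern Branching Processes*, Springer (1997).
17. P. Marchal. A note on the fragmentation of a stable tree. *Fifth Colloquium on Mathematics and Computer Science* (2008).
18. E. F. Moore and C. E. Shannon. Reliable circuits using less reliable relays. *J. Franklin Inst.* 262 (1956).
19. J.-L. Rémy. Un procédé itératif de dénombrement d'arbres binaires et son application à leur génération aléatoire. *RAIRO Inform. Théor.* 19 (1985).
20. D. Sénizergues. Geometry of weighted recursive and affine preferential attachment trees. *Electron. J. Probab.* 26 (2021); arXiv:1904.07115.
21. D. Sénizergues. Growing random graphs with a preferential attachment structure. *ALEA Lat. Am. J. Probab. Math. Stat.* 19 (2022).
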